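\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\pH}{{}^p{\mathcal H}}
\newcommand{\pt}{{}^p\tau}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Finitely many conormals and constructibility]
{\'Etale sheaves with finite stalks and finitely many conormals are constructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbes and Saito proved that an \'etale sheaf with finite stalks on a smooth variety $X$ is constructible if it is micro supported on a conical subset $C$ of dimension at most $\dim X$. We show that it suffices that $C$ contain only finitely many conormal varieties, whatever its dimension, and that the stalks be finite at the generic points of their bases. In positive characteristic, this condition on $C$ is also necessary for the criterion to hold on all open subsets of $X$. Over the complex numbers it is not. We also prove the Bernstein inequality for arbitrary \'etale sheaves and, in characteristic zero, the involutivity of their singular supports.
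\end{abstract}

\maketitle

Let $X$ be a smooth variety of dimension $n$ over a field $k$. Beilinson \cite{Be} constructed the singular support $SS\F\subset T^*X$ of a constructible \'etale sheaf $\F$ and showed that it has pure dimension $n$. Abbes and Saito extended the construction to arbitrary sheaves and proved a converse \cite[Theorem 6.3]{AS}: a sheaf is constructible if all its stalks are finite and if it is micro supported on a closed conical subset $C$ with $\dim C\leqq n$. One cannot replace $n$ by $n+1$ here, as the direct sum of the skyscraper sheaves at the closed points of a curve shows.

We prove that the relevant invariant of $C$ is nevertheless not its dimension. Let $\Sigma(C)$ be the set of generic points of the subvarieties $Z\subset X$ whose conormal variety $T^*_ZX$ is contained in $C$. Our main result, Theorem \ref{thmmain}, states that \emph{if $\Sigma(C)$ is finite, then a sheaf micro supported on $C$ is constructible as soon as its stalks at the points of $\Sigma(C)$ are finite}. The set $\Sigma(C)$ is finite if $\dim C\leqq n$, but it is also finite for some $C$ of dimension $2n-1$, in every characteristic. Thus both hypotheses of \cite{AS} are weakened.

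This raises the question whether the new hypothesis is the weakest possible. We answer it in Theorem \ref{thmopt}, for $k$ algebraically closed. \emph{In characteristic $p>0$, the set $\Sigma(C)$ is finite if and only if every sheaf on an open subset of $X$, with finite stalks and micro supported on $C$, is constructible.} In characteristic $0$, this equivalence holds if $C$ is defined by vector fields, but we give a counterexample for general $C$. We do not obtain a geometric description of all the subsets $C$ having this property in characteristic $0$.

The proof rests on Theorem \ref{thmSS}, by which the singular support of any sheaf is the closure of the union of the singular supports of its simple perverse constituents. For constructible sheaves this is \cite[Theorem 1.4 (ii)]{Be}, and we use the same tool, the perverse exactness of vanishing cycles. For ind-constructible sheaves, a condition of this kind is taken as the definition of the singular support in \cite[Appendix E]{AGK} and in later work such as \cite{FK}. Theorem \ref{thmSS} shows that it agrees with the definition by local acyclicity in \cite{AS}. It implies that every component of $SS\F$ has dimension at least $n$, and it gives in characteristic $0$ an \'etale analogue of the involutivity theorem of Kashiwara and Schapira \cite[Theorem 6.5.4]{KS}.

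The article is organized as follows. In Section 1, we study $\Sigma(C)$ and show that in positive characteristic it is either finite or contains a one-parameter family. Section 2 introduces the constituents of a sheaf and gives a constructibility criterion in terms of their supports. In Section 3, we relate the constituents to the singular support. In Section 4, we construct the counterexample in characteristic $0$ from a foliation attached to a compact ball quotient. Section 5 contains the main theorem and its converse.

\section{Conormal varieties}

Unless otherwise stated, $X$ is a smooth scheme of finite type and of pure dimension $n$ over a field $k$, and $C\subset T^*X$ is a closed conical subset.

\begin{df}\label{dfSigma}
1. Assume that $k$ is algebraically closed. The \emph{conormal variety} $T^*_ZX$ of an integral closed subscheme $Z\subset X$ is the closure of the conormal bundle of the smooth locus of $Z$. We write $\Sigma(C)\subset X$ for the set of generic points of those $Z$ for which $T^*_ZX\subset C$.

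2. For general $k$, with algebraic closure $\bar k$, we define $\Sigma(C)$ as the image of $\Sigma(C_{\bar k})$ in $X$.
\end{df}

As $X_{\bar k}\to X$ has finite fibers, $\Sigma(C)$ is finite if and only if $\Sigma(C_{\bar k})$ is. In the rest of this section, $k$ is algebraically closed. For a coherent sheaf $\Theta$ of vector fields, let $\Theta^\perp\subset T^*X$ be the set of covectors killing $\Theta$.

\begin{lm}\label{lmSigma}
{\rm 1.} If $\dim C\leqq n$, then $\Sigma(C)$ is finite.

{\rm 2.} We have $\Sigma(C|_U)=\Sigma(C)\cap U$ for $U\subset X$ open. If $i\colon X\to P$ is a closed immersion into a smooth scheme and $i_\circ C$ is the inverse image of $C$ by $T^*P|_X\to T^*X$, then $\Sigma(i_\circ C)=\Sigma(C)$.

{\rm 3.} The generic point of $Z$ lies in $\Sigma(\Theta^\perp)$ if and only if the ideal of $Z$ is stable under $\Theta$.
\end{lm}

\begin{proof}
1. A conormal variety is irreducible of dimension $n$. If it lies in $C$, it is therefore a component of $C$.

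2. Conormal varieties are compatible with restriction to $U$, and $i_\circ T^*_ZX=T^*_ZP$.

3. The conormal bundle of the smooth locus of $Z$ is spanned by the $df$, for $f$ in the ideal of $Z$.
\end{proof}

\begin{ex}\label{exdiag}
Let $a_1,\dots,a_n\in k$ be linearly independent over the prime field, and let $\theta=\sum a_ix_i\partial_i$ on $\A^n$. Then $\theta^\perp$ has dimension $2n-1$, and $\Sigma(\theta^\perp)$ consists of the generic points of the $2^n$ coordinate subspaces. Indeed, $\theta$ is diagonalizable on $k[x_1,\dots,x_n]$ and each $x_i\partial_i$ acts by a scalar on each of its eigenspaces. So a $\theta$-stable subvariety is tangent to all the $x_i\partial_i$. Its dimension is then at least the number of coordinates that do not vanish identically on it.
\end{ex}

In the next proof, we remove the derivatives from a differential equation by expanding its solutions in a $p$-basis, a familiar device in the theory of separably closed fields. For invariant hypersurfaces of vector fields in characteristic $p$, compare \cite{Bo}.

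\begin{pr}\label{prfamily}
Assume that $\Sigma(C)$ is infinite, and either that $k$ has characteristic $p>0$ or that $C=\Theta^\perp$ for some $\Theta$. Then there exist an open subset $U\subset X$ and an infinite family of finite morphisms $g_a\colon V_a\to U$, with $V_a$ smooth and nonempty, satisfying the following conditions:

{\rm (1)} For every closed point $v\in V_a$, the annihilator of $dg_a(T_vV_a)$ in $T^*_{g_a(v)}X$ is contained in $C$.

{\rm (2)} The geometric fibers of $\coprod_aV_a\to U$ have bounded finite cardinality.
\end{pr}

\begin{proof}
Assume first that $p>0$. By Lemma \ref{lmSigma}.2, we may assume that $X$ is affine, with a closed immersion $i\colon X\to\A^r$. It suffices to treat $(\A^r,i_\circ C)$, because condition (1) for $i_\circ C$ forces $g_a$ to factor through $X$ and then gives (1) for $C$. So let $X=\A^r$.

Since $k$ is perfect, for every $z\in X$ some subset of the coordinates is a separating transcendence basis of $k(z)$. Hence we can name the coordinates $x_1,\dots,x_d,y_1,\dots,y_m$ so that $k(z)$ is finite separable over $K=k(x_1,\dots,x_d)$ for infinitely many $z\in\Sigma(C)$. Let $K^s$ be a separable closure of $K$. The derivations $\partial_i=\partial/\partial x_i$ extend to $K^s$. For a $d\times m$ matrix $u$, let $N(u)$ be the span of the covectors $dy_j-\sum_iu_{ij}dx_i$, and define a closed subset
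$$J=\{(x,y,u)\mid N(u)\subset C_{(x,y)}\}\subset\A^d\times\A^m\times\A^{dm}.$$
For $z$ as above, a $K$-embedding $k(z)\to K^s$ gives a vector $y\in(K^s)^m$ that determines $z$. The conormal space of $\overline{\{z\}}$ at $(x,y)$ is $N((\partial_iy_j))$. Thus $(x,y,(\partial_iy_j))\in J(K^s)$ for infinitely many $y$.

The monomials $x^\alpha$ with $\alpha\in\{0,\dots,p-1\}^d$ form a basis of $K^s$ over $(K^s)^p$. Introduce variables $c=(c_{j\alpha})$ and put
$$y_j(x,c)=\sum_\alpha c_{j\alpha}^p\,x^\alpha,\qquad
u_{ij}(x,c)=\sum_\alpha c_{j\alpha}^p\,\partial_i(x^\alpha).$$
Every $y\in(K^s)^m$ equals $y(x,c)$ for a unique $c$ with entries in $K^s$, and then $\partial_iy_j=u_{ij}(x,c)$. Let $T$ be the inverse image of $J$ by $(x,c)\mapsto(x,y(x,c),u(x,c))$. We conclude that the generic fiber $T_K$ of $T\to\A^d$ has infinitely many closed points separable over $K$.

Their reduced closure has a component of positive dimension, and one of them is a regular point of this component. Being separable, it is a smooth point. Cut the component by all members of a regular system of parameters except one, and call the remaining one $t$. After shrinking, we get an integral affine curve $V_K\subset T_K$ such that $t\colon V_K\to\A^1_K$ is \'etale. It spreads out to an integral affine locally closed subscheme $V\subset T$ with an \'etale morphism $(x,t)\colon V\to\A^d\times\A^1$. Define
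$$g=(x,y(x,c))\colon V\to X.$$
By the uniqueness of $c$, the map $g$ is injective on the infinite set $V_K(K^s)$. So $g$ is not constant on the curve $V_K$, and it is generically finite onto its image. Choose an open subset $U\subset X$ such that $g^{-1}(U)$ is nonempty and finite over $U$, and replace $V$ by $g^{-1}(U)$.

For $a\in k$, let $V_a=t^{-1}(a)$ and $g_a=g|_{V_a}$. Since $t$ is smooth, $V_a$ is smooth, and it is nonempty for infinitely many $a$. Condition (2) holds because $g$ is finite. On $V$ we have $dy_j=\sum_iu_{ij}dx_i$, and the $dx_i$ form a basis of $\Omega^1_{V_a}$. Hence the annihilator in (1) is $N(u)$, which lies in $C$ by the definition of $T$.

Assume now that $k$ has characteristic $0$ and $C=\Theta^\perp$. Let $d$ be the least integer such that there are infinitely many $\Theta$-stable integral closed subschemes $Z_a$ of dimension $d$. Let $U$ be the complement of the finitely many stable ones of smaller dimension. By Seidenberg's theorems \cite{Se}, the reduced irreducible components of the singular locus of $Z_a$, and those of $Z_a\cap Z_b$, are $\Theta$-stable. Hence the $V_a=Z_a\cap U$ are nonempty, smooth and pairwise disjoint, and we take their inclusions as the $g_a$.
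\end{proof}

\section{Perverse constituents}

We fix a prime $\ell$ invertible in $k$ and a finite field $\Lambda$ of characteristic $\ell$. As in \cite{AS}, a \emph{sheaf} is an object of $D^+(X,\Lambda)$, and it is \emph{constructible} if it lies in $D^b_c(X,\Lambda)$. We say that the stalk of $\F$ at $x\in X$ is \emph{finite} if $\bigoplus_qH^q(\F_{\bar x})$ has finite dimension, for a geometric point $\bar x$ above $x$.

In this section, $k$ is algebraically closed and $X$ is any scheme of finite type over $k$. The derived $\infty$-category $D(X,\Lambda)$ is the ind-completion of $D^b_c(X,\Lambda)$ \cite[Proposition 6.4.8]{BS}. Hence the middle perverse $t$-structure extends to $D(X,\Lambda)$, with truncations commuting with filtered colimits \cite[Proposition 2.13]{AGH}. Its heart is the ind-completion of the category of perverse sheaves. We reserve the name \emph{perverse sheaf} for the constructible objects of the heart.

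Perverse sheaves have finite length, and the simple ones are the intermediate extensions of shifted irreducible local systems on smooth irreducible subschemes \cite[4.0 and 4.3.1]{BBD}. It follows that perverse sheaves are stable under subquotients in the heart, and that every object $\cA$ of the heart is the filtered union of its perverse subsheaves. For a simple perverse sheaf $\cP$, let $[\cA:\cP]\in{\mathbf N}\cup\{\infty\}$ be the supremum of the multiplicities of $\cP$ in these subsheaves. It is additive in short exact sequences.

\begin{df}
Let $\F$ be a sheaf. A simple perverse sheaf $\cP$ is a \emph{constituent} of $\F$ if $[\pH^q\F:\cP]>0$ for some $q$. For $z\in X$, we put
$$m_z(\F)=\sum_q\sum_{\cP}\,[\pH^q\F:\cP],$$
where $\cP$ runs through the isomorphism classes of simple perverse sheaves with support $\overline{\{z\}}$. We put $S(\F)=\{z\in X\mid m_z(\F)>0\}$.
\end{df}

\begin{lm}\label{lmdev}
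Let $\F$ be a sheaf on $X$.

{\rm 1.} Consider a class of sheaves containing $0$ and stable under shifts, extensions and uniformly bounded below filtered colimits. If it contains the constituents of $\F$, it contains $\F$.

{\rm 2.} $\F$ is constructible if and only if $\sum_zm_z(\F)<\infty$.

{\rm 3.} For a distinguished triangle $\F'\to\F\to\F''\to$, we have $m_z(\F)\leqq m_z(\F')+m_z(\F'')$. For an open subset $U$ containing $z$, we have $m_z(\F|_U)=m_z(\F)$.

{\rm 4.} If $\F$ vanishes outside a closed subset $Y$ and $z$ is a generic point of $Y$, then $m_z(\F)\leqq\sum_q\dim H^q(\F_{\bar z})$.
\end{lm}

\begin{proof}
1. If $\F\in D^{\geqq a}$, it is a filtered colimit of constructible sheaves in $D^{\geqq a}$. We have $D^{\geqq a}\subset{}^pD^{\geqq a}\subset D^{\geqq a-\dim X}$ for constructible sheaves, and hence for their filtered colimits. Therefore $\F=\varinjlim_q\pt^{\leqq q}\F$, this system is uniformly bounded below, and $\pt^{\leqq q}\F$ is a successive extension of the $\pH^i\F[-i]$ with $a\leqq i\leqq q$. Finally, $\pH^i\F$ is a filtered union of successive extensions of constituents of $\F$.

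2. The sum is finite if and only if the $\pH^q\F$ have finite length and almost all vanish. In that case $\F=\pt^{\leqq q}\F$ for large $q$, and $\F$ is constructible. The converse is clear.

3. The inequality follows from the long exact sequence of perverse cohomology. Restriction to $U$ is $t$-exact, and it preserves the simplicity of a perverse sheaf whose support meets $U$.

4. By 3, the constituents of $\F$ are supported in $Y$. Let $d=\dim\overline{\{z\}}$. The stalk at $\bar z$ of a perverse sheaf supported in $Y$ is concentrated in degree $-d$. It is therefore an exact functor on these perverse sheaves, and it is nonzero on the simple ones with support $\overline{\{z\}}$. Passing to the colimit, we see that $(\pH^q\F)_{\bar z}$ is concentrated in degree $-d$, with dimension at least $\sum_{\cP}[\pH^q\F:\cP]$. The filtration by the $\pt^{\leqq q}\F$ then gives $H^{q-d}(\F_{\bar z})=H^{-d}((\pH^q\F)_{\bar z})$.
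\end{proof}

\begin{pr}\label{prcrit}
A sheaf $\F$ is constructible if and only if $S(\F)$ is finite and the stalks of $\F$ at the points of $S(\F)$ are finite.
\end{pr}

\begin{proof}
The conditions are clearly necessary. Assume that they hold. Let $Y$ be the closure of the finite set $\{z\mid m_z(\F)=\infty\}$, and let $i\colon Y\to X$ and $j\colon X\sm Y\to X$ be the immersions. By Lemma \ref{lmdev}.2 and 3, $j^*\F$ is constructible, and hence so is $j_!j^*\F$.

Suppose that $Y$ has a generic point $z$. Then $m_z(\F)=\infty$. The triangle $j_!j^*\F\to\F\to i_*i^*\F\to$ gives $m_z(i_*i^*\F)=\infty$. By Lemma \ref{lmdev}.4, the stalk $(i_*i^*\F)_{\bar z}=\F_{\bar z}$ is not finite, although $z\in S(\F)$. Thus $Y$ is empty and $\F$ is constructible.
\end{proof}

\section{Singular support and constituents}

Let $X$ again be smooth of pure dimension $n$. A pair of morphisms $h\colon W\to X$, $f\colon W\to Y$ of smooth schemes is \emph{$C$-acyclic} if, at every geometric point $w$ of $W$, a relation $h^*\xi+f^*\eta=0$ with $\xi\in C_{h(w)}$ and $\eta\in T^*_{f(w)}Y$ implies $\xi=0$ and $\eta=0$. A sheaf $\F$ is \emph{micro supported} on $C$ if, for every such pair, $f$ is locally acyclic relatively to $h^*\F$. This means that
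\begin{equation}\label{eqla}
(h^*\F)_w\to R\Gamma(W_{(w)}\times_{Y_{(f(w))}}\eta,\,h^*\F)
\end{equation}
is an isomorphism for all $w$ and all geometric points $\eta$ of $Y_{(f(w))}$.

This condition is preserved by \'etale pull-back. There is a smallest $C$ on which $\F$ is micro supported, denoted by $SS\F$, and $SS(\F_{\bar k})=(SS\F)_{\bar k}$ \cite[Theorem 5.11, Corollary 5.12]{AS}. The scheme in (\ref{eqla}) is affine, so its cohomology commutes with uniformly bounded below filtered colimits. Hence the sheaves micro supported on $C$ form a class as in Lemma \ref{lmdev}.1.

We assume that $k$ is algebraically closed, except in Corollary \ref{corBern}. Let $f\colon U\to\A^1$ be a function on an open subset of $X$ and let $a\in k$. We write $\phi_{f,a}\F=R\Phi(\F|_U)[-1]$ for the shifted complex of vanishing cycles on $f^{-1}(a)$. Its stalks are the fibers of the maps (\ref{eqla}) for $\eta$ generic. We call $f$ a \emph{$C$-test function} if $df_x\notin C$ for all $x\in U$. We use the following results of Beilinson.

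\begin{thm}[{\cite[1.3, 1.5, 2.1, 2.2, 2.5]{Be}}]\label{thmBe}
Let $\G$ be a constructible sheaf.

{\rm 1.} $SS\G$ has pure dimension $n$, and its image in $X$ is the support of $\G$. In characteristic $0$, its components are Lagrangian, and hence are conormal varieties.

{\rm 2.} $SS\G\subset C$ if and only if $\phi_{f,a}\G=0$ for all $C$-test functions $f$ and all $a\in k$.

{\rm 3.} $SS\G$ lies in the $0$-section if and only if $\G$ is locally constant. If $\G$ is a nonzero local system on a smooth connected closed subscheme $Z$, extended by zero, then $SS\G=T^*_ZX$.

{\rm 4.} If $g\colon V\to X$ is finite and $V$ is smooth, then $SS(g_*\Lambda)$ is contained in the union of the annihilators of the $dg(T_vV)$.
\end{thm}

\begin{lm}\label{lmphi}
The functor $\phi_{f,a}$ is perverse $t$-exact on $D^+(X,\Lambda)$.
\end{lm}

\begin{proof}
It preserves constructibility \cite[Th\'eor\`eme 3.2]{TF}, and it is $t$-exact on constructible sheaves by a theorem of Gabber \cite[Corollaire 4.6]{Il}. It also commutes with uniformly bounded below filtered colimits. Every sheaf in ${}^pD^{\leqq0}$, respectively ${}^pD^{\geqq0}$, is such a colimit of constructible sheaves in the same subcategory. The assertion follows.
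\end{proof}

\begin{thm}\label{thmSS}
For a sheaf $\F$, the following conditions are equivalent:

{\rm (1)} $\F$ is micro supported on $C$.

{\rm (2)} $\phi_{f,a}\F=0$ for all $C$-test functions $f$ and all $a\in k$.

{\rm (3)} Every constituent of $\F$ is micro supported on $C$.

{\rm (4)} $\F$ is a filtered colimit of constructible sheaves micro supported on $C$.

\noindent Consequently, $SS\F$ is the closure of the union of the $SS\cP$, for $\cP$ a constituent of $\F$.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2): The pair formed by $U\to X$ and a $C$-test function on $U$ is $C$-acyclic.

(2)$\Rightarrow$(3): Let $f$ be a $C$-test function. By Lemma \ref{lmphi}, we have $\phi_{f,a}(\pH^q\F)=\pH^q(\phi_{f,a}\F)=0$. As $\phi_{f,a}$ is exact on the heart, it kills every subquotient of $\pH^q\F$. We conclude by Theorem \ref{thmBe}.2.

(3)$\Rightarrow$(1): This is Lemma \ref{lmdev}.1.

(3)$\Rightarrow$(4): The constructible sheaves micro supported on $C$ form a stable subcategory of $D^b_c(X,\Lambda)$. Its ind-completion is a full stable subcategory of $D(X,\Lambda)$ closed under filtered colimits. It contains $\F$ by Lemma \ref{lmdev}.1.

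(4)$\Rightarrow$(3): If $\F=\varinjlim\G_\alpha$, every perverse subsheaf of $\pH^q\F$ lies in the image of some $\pH^q\G_\alpha$. So each constituent of $\F$ is a constituent of some $\G_\alpha$, and we apply (1)$\Rightarrow$(3) to $\G_\alpha$.
\end{proof}

\begin{cor}\label{corS}
If $\F$ is micro supported on $C$, then $S(\F)\subset\Sigma(C)$.
\end{cor}

\begin{proof}
Let $\cP$ be a constituent with support $Z$. On a neighborhood of the generic point of $Z$, the scheme $Z$ is smooth and $\cP$ is a shifted nonzero local system on $Z$. Hence $T^*_ZX\subset SS\cP\subset C$ by Theorems \ref{thmBe}.3 and \ref{thmSS}.
\end{proof}

\begin{cor}\label{corBern}
Let $k$ be any field and let $\F$ be a sheaf on $X$.

{\rm 1.} Every irreducible component of $SS\F$ has dimension at least $n$.

{\rm 2.} In characteristic $0$, the ideal of $SS\F$ is stable under the Poisson bracket. Moreover, $\Sigma(SS\F)$ is finite if and only if $\dim SS\F\leqq n$.
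\end{cor}

\begin{proof}
We may assume that $k=\bar k$. By Theorems \ref{thmSS} and \ref{thmBe}.1, $SS\F$ is the closure of a union of irreducible closed subsets $C_\alpha$ of dimension $n$.

1. Given a component of $SS\F$, some $C_\alpha$ is not contained in the union of the other components. It is then contained in the given one.

2. The $C_\alpha$ are conormal varieties. If two functions vanish on $SS\F$, their bracket vanishes on every $C_\alpha$, and so on $SS\F$. If $\Sigma(SS\F)$ is finite, there are only finitely many $C_\alpha$, and $SS\F$ is their union. The converse is Lemma \ref{lmSigma}.1.
\end{proof}

The last assertion fails in characteristic $p>0$. The following example uses a variant of the coverings in \cite[Example in 1.3]{Be}.

\begin{ex}\label{exp}
On $\A^2$, let $\theta=\partial_x-x^{p-1}\partial_y$. Then $C=\theta^\perp$ is the line bundle spanned by $dy+x^{p-1}dx$. Since $\theta^p=\partial_y$, the set $\Sigma(C)$ consists of the generic point alone. For $a\in k$, define a finite morphism $\pi_a\colon\A^2\to\A^2$ by
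$$\pi_a(x,u)=\bigl(x,\ u^p+(x-a)^2u-a^{p-1}(x-a)\bigr).$$
It is \'etale off the line $x=a$, and on this line the annihilator of the image of $d\pi_a$ is spanned by $dy+a^{p-1}dx$. The sheaf $\pi_{a*}\Lambda$ has rank $p$ off the line and rank $1$ on it. By Theorem \ref{thmBe}.3 and 4, its singular support is the union of the $0$-section and $C|_{x=a}$. Hence $\F=\bigoplus_a\pi_{a*}\Lambda$ has singular support $C$, of dimension $3$, while $\Sigma(SS\F)$ is a single point.
\end{ex}

\section{A conical subset in characteristic zero}

In this section $k=\CC$. We construct a conical subset that contains infinitely many conormal varieties, of which only finitely many come from supports of constituents.

We use Ratner's theorem \cite{Ra}. It says that if $\Gamma$ is a lattice in a connected Lie group $G$ and $G_1\subset G$ is a connected subgroup generated by unipotent one-parameter subgroups, then the closure of a $G_1$-orbit in $\Gamma\backslash G$ is an orbit of a closed connected subgroup containing $G_1$. The following application is of a known type; see \cite{KM} for the foliation by complex geodesics.

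\begin{lm}\label{lmball}
There exist a smooth projective connected variety $M$ of dimension $5$ and a subbundle $\Theta$ of its tangent bundle with the following property. The $\Theta$-stable integral closed subschemes $Z\ne M$ are smooth surfaces, there are infinitely many of them, and each proper closed subset of $M$ contains only finitely many.
\end{lm}

\begin{proof}
Consider the hermitian form $|z_1|^2+|z_2|^2+|z_3|^2-\sqrt2\,|z_0|^2$ over ${\mathbf Q}(i,\sqrt2)$. Let $G\simeq SU(3,1)$ be its real special unitary group, let $B\subset{\mathbf P}^3$ be the ball of negative lines, and let $\Gamma\subset G$ be a torsion-free arithmetic lattice. The conjugate form is definite, so $\Gamma$ is cocompact \cite{BH} and $\Gamma\backslash B$ is projective. Put
$$M=\Gamma\backslash\{(z,\Pi)\mid z\in B,\ \Pi\subset{\mathbf P}^3\text{ a plane through }z\}.$$
This is the projectivized cotangent bundle of $\Gamma\backslash B$. The fibers of $(z,\Pi)\mapsto\Pi$ define a holomorphic foliation of $M$. Its tangent bundle $\Theta$ is algebraic by GAGA.

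The group $G$ acts transitively on the pairs $(z,\Pi)$, with compact stabilizers. Under $\Gamma\backslash G\to M$, the leaves are the images of the orbits of $G_1=SU(2,1)$, and also of those of $G_2=S(U(2,1)\times U(1))$. As a real representation of $G_1$, the Lie algebra of $G$ is the sum of the three non-isomorphic irreducible summands ${\rm Lie}\,G_1$, ${\mathbf R}$ and $\CC^3$. The last one generates ${\rm Lie}\,G$. So $G_1$, $G_2$ and $G$ are the only connected subgroups containing $G_1$. By Ratner's theorem, each leaf is either dense or compact. A compact leaf is a smooth algebraic surface by Chow's theorem.

If the leaf of $\Pi$ is compact, the stabilizer of $\Pi$ in $\Gamma$ acts cocompactly on $\Pi\cap B$. It is thus finitely generated, and its limit set spans $\Pi$. Hence the compact leaves are countable in number. A plane defined over ${\mathbf Q}(i,\sqrt2)$ and meeting $B$ gives a compact leaf, again by \cite{BH}. So the union of the compact leaves is dense, and there are infinitely many.

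A $\Theta$-stable integral closed subscheme $Z\neq M$ is a union of leaves, none of them dense. It is then a countable union of compact leaves, and so equals one of them. Finally, the components of the Zariski closure of a union of compact leaves are $\Theta$-stable. This closure is therefore $M$ if the union is infinite.
\end{proof}

From now on, \emph{leaf} means compact leaf. Let $L$ be a very ample line bundle on $M$ and put $E=L^2\oplus L^3\oplus L\oplus L\oplus L$. Regard $A=H^0(M,E)$ as an affine space, and let $n$ be its dimension. Then $A$ surjects onto the $1$-jets of $E$ at each point, and onto $E_y\oplus E_{y'}$ for $y\neq y'$. Define
$$H=\{(s,y,t)\mid s\in A,\ y\in M,\ t\in L_y,\ s(y)=(t^2,t^3,0,0,0)\}.$$
It is an affine bundle of rank $n-5$ over the total space of $L$. The projection $b\colon H\to A$ is proper, since $H$ is finite over $A\times M$.

Trivialize $L$ locally and put $\tau(t)=(2,3t,0,0,0)$. The tangent vectors $(\delta s,\delta y,\delta t)$ to $H$ are the solutions of
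\begin{equation}\label{eqtan}
\delta s(y)+ds_y(\delta y)=t\,\tau(t)\,\delta t.
\end{equation}
The line spanned by $\tau(t)$ in $E_y$ does not depend on the trivialization. Let $R\to H$ be the rank $4$ vector bundle of linear forms $\lambda$ on $E_y$ that kill this line, and let $R^\circ$ be the complement of its $0$-section. Define
$$\alpha\colon R\to T^*M,\quad \alpha=\lambda\circ ds_y,\qquad
\beta\colon R\to T^*A,\quad\beta=(s,\lambda\circ{\rm ev}_y).$$
A change of trivialization adds to $ds_y$ a multiple of $t^2\tau(t)$, so $\alpha$ is well defined. The map $\beta$ is proper, because $R\to H\times A^\vee$ is a closed immersion and $b$ is proper. Hence
$$C_A=\beta(\alpha^{-1}(\Theta^\perp))$$
is a closed conical subset of $T^*A$. For a leaf $Z$, let $H_Z\subset H$ be the inverse image of $Z$, which is smooth and irreducible of dimension $n-2$. Put $W_Z=b(H_Z)$.

\begin{lm}\label{lmconormal}
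For every leaf $Z$, we have $\dim W_Z=n-2$ and $T^*_{W_Z}A\subset C_A$. Apart from these and the $0$-section, $C_A$ contains at most one conormal variety.
\end{lm}

\begin{proof}
For fixed $y$, the pairs $(t,\lambda)$ with $\lambda\neq0$ and $\lambda(\tau(t))=0$ form a smooth irreducible variety of dimension $5$. For each of them, the linear map $s\mapsto(s(y),\lambda\circ ds_y)$ is onto a space of dimension $10$. So $\alpha\colon R^\circ\to T^*M$ is smooth and surjective, with irreducible fibers of dimension $n-5$. If $Z$ is a leaf or $M$ itself, then $R_Z=R^\circ\cap\alpha^{-1}(T^*_ZM)$ is therefore irreducible of dimension $n$.

Let $Z$ be a leaf. On a dense open subset of $H_Z$, we have $t\ne0$ and the space $ds_y(T_yZ)+\CC\tau(t)$ has dimension $3$. There, (\ref{eqtan}) shows that $b|_{H_Z}$ is unramified. It also shows that the annihilator of the image of its differential consists of the $\lambda\circ{\rm ev}_y$ with $\lambda$ killing that space. Hence $\dim W_Z=n-2$, and $T^*_{W_Z}A$ is the closure of $\beta(R_Z)$. In particular it lies in $C_A$.

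Conversely, let $T^*_WA\subset C_A$ with $W\ne A$. Choose an irreducible closed subset $R'\subset R^\circ\cap\alpha^{-1}(\Theta^\perp)$ dominating $T^*_WA$, and let $I$ be the closure of $\alpha(R')$. Then $\dim R'\geqq n$ and $\dim I\geqq5$. Applying $\lambda$ to (\ref{eqtan}), we find that the Liouville forms satisfy $\beta^*\omega_A=-\alpha^*\omega_M$. Since $\omega_A$ vanishes on $T^*_WA$, generic smoothness shows that $\omega_M$ vanishes on a dense open subset of $I$. By generic smoothness again, $I\subset T^*_ZM$, where $Z$ is the closure of the image of $I$ in $M$. Comparing dimensions, we get $I=T^*_ZM$. As $I\subset\Theta^\perp$, the variety $Z$ is a leaf or $M$. Then $R'\subset R_Z$, and $R'=R_Z$ by dimension. Thus $T^*_WA$ is the closure of $\beta(R_Z)$, and the only possible extra case is $Z=M$.
\end{proof}

\begin{lm}\label{lmcusp}
Let $U\subset A$ be a nonempty open subset. For all but finitely many leaves $Z$, there is a point $s_0\in U\cap W_Z$ with the following property. On an \'etale neighborhood of $s_0$, there are coordinates $u,v,w,z_1,\dots,z_{n-3}$ centered at $s_0$ in which $W_Z$ is defined by $u^3=v^2$, $w=0$.
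\end{lm}

\begin{proof}
The variety $O=\{(s,y)\mid s(y)=0\}$ is a vector bundle over $M$. The projection $O\to A$ is \'etale where $ds_y$ is invertible, so it is dominant. The image of $O\times_AU$ in $M$ is thus a nonempty open subset. By Lemma \ref{lmball}, it meets all but finitely many leaves. Let $y_0$ be a point of this open subset lying on a leaf $Z$. Then $A_0=\{s\mid s(y_0)=0\}$ meets $U$.

The triples $(s,y,t)\in H_Z$ with $s\in A_0$ and $y\ne y_0$ form a variety of dimension $\dim A_0+3-5$. Hence a general $s_0\in A_0$ lies in $U$ and has $(s_0,y_0,0)$ as its only inverse image in $H_Z$. Write $s=(s^{(1)},\dots,s^{(5)})$. For general $s_0$, the differential of $(s_0^{(3)},s_0^{(4)})$ is moreover invertible on $T_{y_0}Z$. So
$$A'=\{(s,y)\in A\times Z\mid s^{(3)}(y)=s^{(4)}(y)=0\}$$
is \'etale over $A$ at $(s_0,y_0)$. The functions $u=s^{(1)}(y)$, $v=s^{(2)}(y)$ and $w=s^{(5)}(y)$ on $A'$ have independent differentials there. Indeed, a variation $\delta s$ with $\delta s^{(3)}(y_0)=\delta s^{(4)}(y_0)=0$ has $\delta y=0$, and the other components of $\delta s(y_0)$ are arbitrary.

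The image of $H_Z$ in $A'$ is $\{u^3=v^2,\ w=0\}$. Since $b$ is proper and $s_0$ has only one inverse image in $H_Z$, this set coincides near $(s_0,y_0)$ with the inverse image of $W_Z$.
\end{proof}

\begin{pr}\label{prcounter}
There exist a smooth complex variety $X$ and a closed conical subset $C\subset T^*X$ such that $\Sigma(C)$ is infinite, while $S(\F)$ is finite for every open subset $U\subset X$ and every sheaf $\F$ on $U$ micro supported on $C|_U$.
\end{pr}

\begin{proof}
Let $X$ be obtained from $A$ by removing the base of the extra conormal variety in Lemma \ref{lmconormal}, if there is one. Let $C=C_A|_X$. The $W_Z$ have codimension $2$, and their union is dense by Lemma \ref{lmcusp}. Hence $\Sigma(C)$ is infinite.

Let $U\subset X$ be nonempty and open. By Theorem \ref{thmSS} and Corollary \ref{corS}, it suffices to prove the following: if $Z$ satisfies the conclusion of Lemma \ref{lmcusp}, then no simple perverse sheaf $\cP$ on $U$ with support $W=W_Z\cap U$ is micro supported on $C$.

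Suppose that $\cP$ is one. By Theorem \ref{thmBe}.1, $SS\cP$ is a union of conormal varieties of subvarieties of $W$. By Lemma \ref{lmconormal}, it equals $T^*_WU$. Pass to the \'etale neighborhood of $s_0$ given by Lemma \ref{lmcusp}. At the point where $(u,v)=(t^2,t^3)$, the fiber of $T^*_WU$ is spanned by $dw$ and $2\,dv-3t\,du$. Hence the pair formed by the identity and $f=(u,z_1,\dots,z_{n-3})$ is $T^*_WU$-acyclic, and $f$ is locally acyclic relatively to $\cP$.

The strict localization $W_{(s_0)}$ is irreducible, and it is finite of degree $2$ over $\A^{n-2}_{(0)}$. Its geometric generic fiber consists of two points $\eta_1,\eta_2$, both lying above the generic point of $W_{(s_0)}$. By (\ref{eqla}), the map
$$H^q(\cP_{s_0})\to H^q(\cP_{\eta_1})\oplus H^q(\cP_{\eta_2})$$
is bijective for every $q$. Its two components have the same kernel, namely the sections of ${\mathcal H}^q\cP$ on $W_{(s_0)}$ that vanish at the generic point. The inverse image of an element $(e,0)$ lies in this kernel, so $e=0$. Thus $\cP$ vanishes at the generic point of $W$, a contradiction.
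\end{proof}

\section{Sheaves with finite stalks and finitely many conormals are constructible}

\begin{thm}\label{thmmain}
Let $X$ be a smooth scheme of finite type and of pure dimension over a field $k$. Let $C\subset T^*X$ be a closed conical subset such that $\Sigma(C)$ is finite. For a sheaf $\F$ micro supported on $C$, the following conditions are equivalent:

{\rm (1)} $\F$ is constructible.

{\rm (2)} The stalks of $\F$ at the points of $\Sigma(C)$ are finite.
\end{thm}

By Lemma \ref{lmSigma}.1, this contains \cite[Theorem 6.3]{AS}. It also applies to the hypersurfaces in Examples \ref{exdiag} and \ref{exp}. For $k$ algebraically closed, the hypothesis on the micro support can be checked with functions alone, by Theorem \ref{thmSS}.

Locally, no point $z\in\Sigma(C)$ can be omitted from (2). To see this for $k=\bar k$, shrink $X$ around $z$ so that $Z=\overline{\{z\}}$ is smooth and contains no other point of $\Sigma(C)$. An infinite direct sum of copies of $\Lambda_Z$ is then micro supported on $C$ and vanishes at the other points of $\Sigma(C)$, but is not constructible.

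\begin{proof}
Only (2)$\Rightarrow$(1) needs a proof. The sheaf $\F_{\bar k}$ is micro supported on $C_{\bar k}$, so $S(\F_{\bar k})\subset\Sigma(C_{\bar k})$ by Corollary \ref{corS}. The latter set is finite, and the stalks of $\F_{\bar k}$ at its points are finite by (2). By Proposition \ref{prcrit}, $\F_{\bar k}$ is constructible.

In particular, $\F$ is bounded. Each ${\mathcal H}^q\F$ is the filtered union of its constructible subsheaves. Its pull-back to $X_{\bar k}$ is constructible, hence a noetherian object, and so equals the pull-back of one of these subsheaves. As $X_{\bar k}\to X$ is surjective, ${\mathcal H}^q\F$ equals that subsheaf.
\end{proof}

\begin{cor}
Let $X$ be any scheme of finite type over $k$, and let $i\colon X\to P$ be a closed immersion into a smooth scheme of finite type and of pure dimension. A sheaf $\F$ on $X$ is constructible if and only if $\Sigma(SS\,i_*\F)$ is finite and the stalks of $i_*\F$ at its points are finite.
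\end{cor}

\begin{proof}
The conditions are necessary by Theorem \ref{thmBe}.1 and Lemma \ref{lmSigma}.1, applied over $\bar k$. They are sufficient by Theorem \ref{thmmain}.
\end{proof}

We finally turn to the necessity of the hypothesis on $C$.

\begin{thm}\label{thmopt}
Let $X$ and $k$ be as in Theorem {\rm\ref{thmmain}}, with $k$ algebraically closed, and let $C\subset T^*X$ be a closed conical subset. Consider the following conditions:

{\rm (1)} $C$ contains only finitely many conormal varieties.

{\rm (2)} For every open subset $U\subset X$, every sheaf on $U$ that has finite stalks and is micro supported on $C|_U$ is constructible.

{\rm 1.} Condition {\rm (1)} implies {\rm (2)}.

{\rm 2.} If $k$ has positive characteristic, or if $C=\Theta^\perp$ for a coherent sheaf $\Theta$ of vector fields, then {\rm (1)} and {\rm (2)} are equivalent. More precisely, if {\rm (1)} fails, then {\rm (2)} fails for a sheaf concentrated in degree $0$ whose stalks have bounded dimension.

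{\rm 3.} For $k=\CC$, there is a pair $(X,C)$ satisfying {\rm (2)} but not {\rm (1)}.
\end{thm}

\begin{proof}
1. This follows from Theorem \ref{thmmain} and Lemma \ref{lmSigma}.2.

2. Suppose that $\Sigma(C)$ is infinite. Take $g_a\colon V_a\to U$ as in Proposition \ref{prfamily} and put $\F=\bigoplus_ag_{a*}\Lambda$. By condition (1) of that proposition and Theorem \ref{thmBe}.4, each summand is micro supported on $C|_U$, and hence so is $\F$. By condition (2) of the proposition, the stalks of $\F$ have bounded dimension. Being an infinite direct sum of nonzero sheaves, $\F$ is not a noetherian object. It is therefore not constructible.

3. The pair in Proposition \ref{prcounter} does not satisfy (1), and it satisfies (2) by Proposition \ref{prcrit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
A.~Abbes, T.~Saito, {\em Holonomic \'etale sheaves are constructible}, arXiv:2410.04677.

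\bibitem{AGH}
B.~Antieau, D.~Gepner, J.~Heller, {\em $K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. 216 (2019), 241--300.

\bibitem{AGK}
D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum, Y.~Varshavsky, {\em The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support}, arXiv:2010.01906.

\bibitem{Be}
A.~Beilinson, {\em Constructible sheaves are holonomic}, Selecta Math. 22 (2016), 1797--1819.

\bibitem{BBD}
A.~Beilinson, J.~Bernstein, P.~Deligne, {\em Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BS}
B.~Bhatt, P.~Scholze, {\em The pro-\'etale topology for schemes}, Ast\'erisque 369 (2015), 99--201.

\bibitem{Bo}
P.~Bonnet, {\em Invariant hypersurfaces for derivations in positive characteristic}, arXiv:math/0602338.

\bibitem{BH}
A.~Borel, Harish-Chandra, {\em Arithmetic subgroups of algebraic groups}, Ann. of Math. 75 (1962), 485--535.

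\bibitem{TF}
P.~Deligne, {\em Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, SGA $4\frac12$, Lecture Notes in Math. 569 (1977), 233--251.

\bibitem{FK}
J.~F{\ae}rgeman, M.~Kj{\ae}rsgaard, {\em Local constancy of the Betti automorphic category over the moduli of curves}, arXiv:2610.12384.

\bibitem{Il}
L.~Illusie, {\em Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994), 9--57.

\bibitem{KS}
M.~Kashiwara, P.~Schapira, {\sc Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem{KM}
V.~Koziarz, J.~Maubon, {\em Maximal representations of uniform complex hyperbolic lattices}, Ann. of Math. 185 (2017), 493--540.

\bibitem{Ra}
M.~Ratner, {\em Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. 63 (1991), 235--280.

\bibitem{Se}
A.~Seidenberg, {\em Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967), 22--42.

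\end{thebibliography}

\end{document}
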